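# Periodic responses decide multi-valued generalized synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known theorems on multi-valued synchronization functions assume stability of the response along all trajectories of the drive, or for all invariant measures. We show that periodic driving suffices. For any chain recurrent drive and a differentiable response of any dimension, a stable continuous $M$-valued synchronization function exists if and only if, in some region, every periodic signal built from close returns of the drive has exactly $M$ stable responses, with a common stability margin. Only periods below an a priori bound are needed. For hyperbolic drives and scalar or area-contracting responses, the signals can be replaced by the unstable periodic orbits of the drive. A planar example shows that this replacement fails without area contraction.

## I. Introduction

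A chaotic oscillator can control a second system whose own dynamics is quite different. When the state of the second system becomes a continuous function of the state of the first, one speaks of *generalized synchronization* [1–3]. If the frequency ratio is not 1:1, this function may take several values [4,5].

Rulkov, Afraimovich, Lewis, Chazottes and Cordonet [5] approached the multi-valued case in two ways. Their theorems assume that the response is confined to fixed disjoint balls, and that trajectories in one ball converge monotonically under every orbit of the drive. Their simulations use another diagnostic, also studied in [4]: the response is driven by unstable periodic orbits (UPOs), and its stable periodic states are counted. No theorem in [5] connects the two approaches.

Later work relaxed the geometric assumptions. Sturman and Stark [6] and Jäger and Keller [7] obtain continuous finite-valued graphs over minimal drives when all invariant measures have negative conditional Lyapunov exponents. Gelfert and Oliveira [8] bound the number of values on uniformly hyperbolic sets of interval responses driven by a shift. Negative exponents for one measure give only a measurable finite-valued function [9]. Regularity under contraction is treated in [10–12], and multiple stable responses to a given input in [13].

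Periodic data are known to control *linear* cocycles over hyperbolic systems [14–16]. To apply those results to the variational equation of a response, one must already have a Hölder synchronization function. The closest nonlinear result is due to Bonatti, Gan and Yang [17], with an extension in [18]. They prove hyperbolicity of a partially hyperbolic homoclinic class from uniform estimates on its periodic orbits of all periods.

In this paper we construct the synchronization function from periodic responses alone. The criterion is necessary and sufficient, and it involves only bounded periods. It assumes no contraction region, trapping region, invariant splitting or hyperbolicity of the drive. It places no condition on unstable responses. To our knowledge, it is the first criterion of this kind.

Some ingredients are borrowed. Lemma 1 is a version of Mañé's lemma on uniformly contracting periodic sequences [19]. Cutting orbits at Pliss times [20] and rejoining the pieces into a weakly stable orbit is the method of [17], which we make quantitative. Both counterexamples use a mechanism akin to that of Velozo's linear example [15].

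Section II presents a system which is entrained by every UPO but is not synchronized. Section III proves the general criterion (Theorems 1 and 2), records the regularity of the function (Theorem 3), and proves the criterion in terms of UPOs (Theorem 4).

## II. Entrainment by UPOs without synchronization

We study maps $\phi$ of the form
$$x_{n+1}=F(x_n),\qquad y_{n+1}=G(x_n,y_n).\tag{1}$$
A *response* to an arbitrary input sequence $(x_n)$ is a solution of the second equation. We write $D_n=D_yG(x_n,y_n)$ and $D(s,t)=D_{t-1}\cdots D_s$. Responses are counted as sequences, so a period-doubled response counts twice.

A periodic response to a periodic input is *stable* if its conditional exponents are negative. It has *margin* $\varepsilon>0$ if every solution of
$$w_{n+1}=(D_n+E_n)w_n,\qquad \|E_n\|\le\varepsilon,\tag{2}$$
is bounded in forward time, for every choice of the matrices $E_n$. A periodic response is stable exactly when it has some margin. For scalar responses with $|D_n|$ bounded away from $0$ and $\infty$, a common margin is the same as a common negative upper bound on the exponents.

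### A. Model

The drive is a linear horseshoe $X$ with symbols $0,1,2$. Its stable coordinate $\xi\in[0,1]$ is mapped to $(\xi+2i)/5$ under the symbol $i$. Fix a Sturmian shift on the symbols $1,2$. Let $\psi$ be a smooth function with values in $[0,1]$ which vanishes exactly at the points whose forward itinerary belongs to this shift. Then $\psi>0$ at all periodic points.

The response acts on $R=[-3,3]\times[-1,2]$ by
$$(y,v)\mapsto\begin{cases}(\eta y+\xi,\ \eta v)&\text{for the symbol }0,\\[2pt] \big(g(v)\tanh y,\ f(v)+\tfrac1{30}(y^2+\psi(x))\big)&\text{for the symbols }1,2,\end{cases}$$
where $0<\eta\le1/15$ is small. The function $g$ is smooth and nonincreasing, with $g=2$ for $v\le1/2$ and $g=1/4$ for $v\ge3/4$. The function $f$ is smooth, with $f'>0$, $f(0)=0$, $f(v)>v$ on $[-1,1)\setminus\{0\}$, and $f(v)=1+(v-1)/4$ for $v\ge3/4$.

Both maps send $R$ into its interior and have positive Jacobian determinant. Both are injective. For the second map, this holds because its second component increases strictly with $v$ along each level set of the first. The symbols $1,2$ preserve $R_0=R\cap\{v\ge3/4\}$, and there $\|D_n\|\le1/2$.

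### B. Responses to the UPOs

Consider $n\ge1$ zeros, preceded by a nonzero symbol and followed by $m$ nonzero symbols. After the zeros, every initial state in $R$ has
$$y\ge2\cdot5^{-n}-3\eta^n\ge5^{-n}.$$
While $v\le1/2$, the next value of $y$ is at least $\min(3y/2,1)$. Thus after $4n$ steps either $v>1/2$, or $y\ge1$ and $v$ grows by at least $1/30$ per step until it exceeds $1/2$. On $[1/2,3/4]$ the difference $f(v)-v$ has a positive minimum. Hence at most $Cn$ of the $m$ steps start outside $R_0$, with $C$ independent of $\eta$.

It follows that along this word
$$\prod_j(\|D_j\|+\eta)\le(2\eta)^nC_1^{\,n}(3/4)^m\le(3/4)^{n+m},$$
where $C_1$ is independent of $\eta$, and $\eta$ is small enough. For a UPO made of such words, the period map is therefore a contraction of $R$. The same is true for the all-zero orbit. Along a UPO without zeros, $\psi$ has a positive minimum, so all states enter $R_0$ in bounded time and are contracted there.

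Thus *every UPO has exactly one periodic response in $R$. This response attracts all of $R$, has conditional exponents at most $\log(3/4)$, and has margin $\eta$.*

### C. Absence of a synchronization function

Let $x^*$ have a Sturmian itinerary. Obtain $x^{(j)}$ from it by replacing all symbols at times less than $-j$ by zeros. The only response to the full orbit of $x^{(j)}$ that stays in $R$ is identically $(0,0)$, and $x^{(j)}\to x^*$.

But $x^*$ is also a limit of periodic points without zeros, whose responses lie in $R_0$. So $X\times R$ contains no invariant graph of a continuous function, single-valued or multi-valued.

The example suggests two ways to obtain a valid periodic test.

- One may enlarge the set of periodic inputs to include repeated close returns of the drive.
- One may keep the UPOs and restrict the response. In the example, areas are expanded at $(0,0)$.

We show that both work.

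## III. Synchronization functions from periodic data

### A. Definitions

Let $F$ be a homeomorphism of a compact metric space $X$. Let $G:X\times\mathbb R^d\to\mathbb R^d$ and $D_yG$ be continuous. We use the maximum metric on products. The drive is *chain recurrent* if every point lies on periodic pseudo-orbits with arbitrarily small jumps. All transitive attractors and all $\omega$-limit sets have this property.

A compact set $H=\phi(H)$ is a **stable $M$-valued graph** if:

- each set $h(x)=\{y:(x,y)\in H\}$ has exactly $M$ points;
- $h$ is continuous in the Hausdorff metric;
- there are $a,A,\kappa>0$ such that two responses to one orbit of the drive satisfy
$$|\tilde y_n-y_n|\le Ae^{-\kappa n}|\tilde y_0-y_0|,\qquad n\ge0,\tag{3}$$
whenever $y_0\in h(x_0)$ and $|\tilde y_0-y_0|\le a$.

Fix a finite open cover $\mathcal U=\{U_1,\dots,U_q\}$ of $X$. A *signal* is a sequence $(x_n)$ such that $F(x_{n-1})$ and $x_n$ lie in a common element $U_{i_n}$ for every $n$. We call $i_n$ the *label* at time $n$, and choose the labels periodically for periodic signals. Orbits are signals. So is the periodic repetition of an orbit segment that returns to its initial element of $\mathcal U$. Pieces of signals can be joined wherever their labels agree.

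Fix a compact set $B\subset X\times\mathbb R^d$, an integer $M\ge1$, and $\varepsilon,r_0>0$. The *depth* of a response is the distance from its points $(x_n,y_n)$ to the complement of $B$. The periodic test is the following condition.

> **C(T).** Every periodic signal of period at most $T$ has exactly $M$ stable periodic responses in $B$. Each of them has margin $\varepsilon$ and depth at least $r_0$.

### B. Criterion for a multi-valued function $h$

**Theorem 1** (Existence and continuity). *Let $F$ be chain recurrent, or let $\mathcal U=\{X\}$. There is a finite $T$ such that* C(T) *implies that $B$ contains a stable $M$-valued graph. The number $T$, given by (7), depends only on $M,q,\varepsilon,r_0,d$, a bound on $|y|$ in $B$, and the bounds and moduli of continuity of $G$ and $D_yG$ on bounded sets.*

The proof uses four lemmas. The first three show that the tested responses contract uniformly, with constants independent of their periods. The fourth uses the count $M$ to exclude further responses.

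Let $Y$ be a closed ball containing the projection of $B$ to $\mathbb R^d$. For $\rho>0$, partition $Y$ into $\mathcal N(\rho)$ cells of diameter at most $\rho$. Put
$$\Lambda=\max\{1,\varepsilon,\max_B\|D_yG\|\},\qquad c=\varepsilon/(3\Lambda),$$
and choose $N$ with $c(1+c)^N\ge e^4$.

A *block* consists of $N$ consecutive inputs and an initial value of $y$. If $P$ is the product of its $N$ Jacobians, set
$$\ell=\log\max\{\|P\|,(\varepsilon/2)^N\}.$$
This is a continuous function of the block. Let $b$ bound $|\ell|$ on blocks of responses in $B$. Along a response, let $\ell_j$ be the value on the block starting at time $jN$, and put $S(i,j)=\ell_i+\dots+\ell_{j-1}$.

**Lemma 1.** *On a periodic response in $B$ with margin $\varepsilon$, the mean of $\ell_j$ is at most $-4$.*

**Proof.** Take a vector $w\ne0$ at the start of a block, and a unit vector $w'$ with $|Pw'|=\|P\|$. One of the vectors $w\pm c|w|w'$ has an image under $P$ of length at least $c\|P\||w|$. Write it as $(I+E)w$ with $\|E\|=c$.

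Multiply the first Jacobian on the right by $I+E$, and multiply all $N$ Jacobians by $1+c$. Each changes by at most $3c\Lambda=\varepsilon$. The length of $w$ is now multiplied by at least $e^4\|P\|$.

Alternatively, take $E_n=\pm\varepsilon I$ in (2), with the better sign at each step. This multiplies the length by at least $\varepsilon^N\ge e^4(\varepsilon/2)^N$.

Hence some solution of (2) gains a factor of at least $e^{4+\ell_j}$ in block $j$, for every $j\ge0$. This solution is bounded, which proves the claim. $\Box$

Choose $r\in(0,r_0)$ as follows. If a block starts in $Y$ and its inputs and initial value change by at most $r$, then $\ell$ changes by at most $1$ and its points move by less than $r_0$.

A *string* is a piece of a response to a signal, of depth at least $r_0$, which consists of $n$ blocks and satisfies
$$S(0,j)\le-2j,\qquad 1\le j\le n.\tag{4}$$
A *cycle* is a cyclic list of strings such that, at each junction, the labels agree and the values of $y$ differ by at most $r/2$.

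**Lemma 2.** *The inputs of a cycle form a periodic signal. This signal has a stable periodic response in $B$ on which the mean of $\ell$ is within $1$ of its mean on the cycle.*

**Proof.** The first assertion follows from the agreement of the labels. Start a response within $r$ of the beginning of a string, and let $e_j$ be its deviation after $j$ blocks. While $e_j\le r$, we have $e_{j+1}\le e^{\ell_j+1}e_j$. By (4), $e_j\le e^{-j}r$.

The deviation from the beginning of the next string is thus at most $r/e+r/2<r$. So the period map sends a closed ball of radius $r$ into itself, and has a fixed point. By the choice of $r$, the resulting response lies in $B$ and has the stated mean. This mean is at most $-1$, so the response is stable. $\Box$

**Lemma 3.** *Assume* C(T), *and put $K=q\,\mathcal N(r/2)$. Every stable periodic response in $B$ to a signal of period at most $T/(MN)$ satisfies*
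$$S(i,j)\le Kb^2-2(j-i)\qquad\text{for all }i\le j.$$

**Proof.** The shift by one period of the signal permutes its $M$ stable responses. Hence the blocks and labels of our response repeat after at most $T$ time steps.

Define $V$ by $V(0)=0$ and $V(j+1)-V(j)=\ell_j+2$. By Lemma 1, $V$ drops by a fixed positive amount in each period. Call $j$ *good* if $V(i)\le V(j)$ for all $i\ge j$. Any point where $V$ attains its maximum on a right half-line is good. So good indices exist, and they repeat periodically.

Let $j<j'$ be consecutive good indices. The blocks between them form a string. The maximum of $V$ on $[j+1,\infty)$ is attained at a good index, so it equals $V(j')$. Therefore $V(j')\ge V(j+1)\ge V(j)-b$, that is,
$$S(j,j')\ge-2(j'-j)-b.\tag{5}$$

Assign to each good index its label and its cell of diameter at most $r/2$. The strings of one period become the edges of a closed walk on at most $K$ vertices. Each of them lies on a simple cycle of at most $K$ edges of this walk.

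Suppose such a cycle has $n$ blocks. Then $nN\le T$. By (5) and Lemma 2, it produces a stable periodic response in $B$ whose mean of $\ell$ is at least $-3-Kb/n$. By C(T) and Lemma 1, this mean is at most $-4$. Hence $n\le Kb$.

Consecutive good indices are therefore at most $Kb$ apart. If $i_0$ is the last good index not exceeding $i$, then $V(j)\le V(i_0)\le V(i)+Kb^2$. $\Box$

Put $J=N\lceil(Kb^2+\log40)/2\rceil$. The origin of time is arbitrary, so the responses in Lemma 3 satisfy
$$\|D(n,n+J)\|\le1/40\qquad\text{for all }n.\tag{6}$$

Call a response, or a piece of one, *regular* if its depth is at least $r_0/2$ and all its matrices $D(n,n+J)$ have norm at most $1/20$.

By uniform continuity, choose $a>0$, put $u=a/10$, and choose $\sigma>0$ so that the following holds for pieces of at most $2J$ steps starting in $Y$.

- Changing the initial value by at most $a$ and the inputs by at most $\sigma$ moves all points by less than $r_0/2$. It changes every $D(n,n+J)$ by at most $1/40$.
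- Changing only the inputs, by at most $\sigma$, moves the value after $J$ steps by at most $u$.

This gives the basic property of regular pieces.

> $(*)$ Along a regular piece, with inputs changed by at most $\sigma$, the $J$-step map contracts the closed ball of radius $a$ about $y_n$ by a factor $1/10$. It sends this ball into the closed ball of radius $2u$ about $y_{n+J}$.

In particular, two regular responses to one signal converge if they ever come within $a$. The $M$ periodic responses in Lemma 3 are therefore always more than $a$ apart. The tolerance $\sigma$ is needed only in Section III C.

Now set
$$W=Jq\,\mathcal N(u)^{M+1},\qquad Q=W+J,\qquad T=MN(2Q+J+q).\tag{7}$$
None of the earlier constants depends on $T$.

**Lemma 4.** *Assume* C(T). *Take $M+1$ regular pieces on $[0,W]$ whose inputs are within $\sigma/2$ of one orbit of the drive. Then two of them are within $a$ at one of the times $0,J,\dots,W$.*

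**Proof.** Suppose not, and denote the pieces by $y^i$. Among these times there are two, $s<t$, at which the orbit has the same label and each $y^i$ lies in the same cell of diameter at most $u$. Repeat the orbit segment on $[s,t)$ to get a periodic signal of period at most $W\le T$.

By $(*)$, its period map contracts the ball of radius $3u$ about $y^i_s$ into itself. These $M+1$ balls are disjoint, since $6u<a$. Their fixed points give $M+1$ stable periodic responses in $B$, contrary to C(T). $\Box$

**Proof of Theorem 1.** Fix an orbit $(x_n)$. We show that it has exactly $M$ regular responses defined for all $n\in\mathbb Z$.

*Step 1: periodic extensions.* Every segment $x_s,\dots,x_{s+n}$ is part of a periodic signal of period at most $n+q$. For $\mathcal U=\{X\}$ this is clear.

Otherwise, draw an edge $i\to i'$ when $U_i\cap F^{-1}U_{i'}\neq\emptyset$. Chain recurrence gives a pseudo-orbit from $x_{s+n+1}$ to $x_{s-1}$ with jumps smaller than a Lebesgue number of $\mathcal U$. This yields a path from the label of $x_{s+n+1}$ to the label of $x_s$. A shortest such path has at most $q-1$ edges. Choosing one point for each edge completes the signal.

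*Step 2: at least $M$ responses.* For each $m\in\mathbb Z$, choose a periodic signal of period at most $T/(MN)$ that agrees with the orbit on $[mQ,(m+2)Q+J]$. Its stable responses $y^{m,1},\dots,y^{m,M}$ satisfy (6). Put $t_m=(m+1)Q$.

On $[mQ,mQ+W]$, apply Lemma 4 to these $M$ responses and one response $y^{m-1,i}$. The latter comes within $a$ of some $y^{m,j}$. By $(*)$, the two are within $2u$ at time $t_m$. The assignment $i\mapsto j$ is injective because $4u<a$. We may therefore number all the responses so that $j=i$.

Let $\Delta^i_m$ be the closed ball of radius $4u$ about $y^{m,i}_{t_m}$. By $(*)$, driving by the true orbit from $t_m$ to $t_{m+1}$ contracts $\Delta^i_m$ into $\Delta^i_{m+1}$. The nested images of these balls determine a response which passes through $\Delta^i_m$ for every $m$.

At the multiples of $J$ in $[t_m,t_{m+1}]$, this response is within $4u$ of $y^{m,i}$. By (6) and the choice of $a$, it is regular. The $M$ responses so obtained are more than $2u$ apart at all times $t_m$. They do not converge to one another, so by $(*)$ they are always more than $a$ apart.

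*Step 3: at most $M$ responses.* If two regular responses are within $a$ at arbitrarily remote past times, then $(*)$ shows that they coincide. So $M+1$ distinct regular responses would be more than $a$ apart on a left half-line. This contradicts Lemma 4.

*Step 4: the graph.* Let $h(x)$ be the set of values at time $0$ of the regular responses to the orbit of $x$. It consists of $M$ points, more than $a$ apart. Regularity is preserved by time shifts and by pointwise limits. Hence the graph $H$ is invariant and compact.

If $x^{(j)}\to x$, every limit of the $M$-tuples $h(x^{(j)})$ consists of $M$ distinct points of $h(x)$, and so equals $h(x)$. Thus $h$ is continuous. Finally, $(*)$ gives (3) with $\kappa=(\log10)/J$. $\Box$

**Theorem 2** (Necessity). *Let $H$ be a stable $M$-valued graph. There are a compact neighborhood $B$ of $H$, a cover $\mathcal U$, and $\varepsilon,r_0>0$ such that* C(T) *holds for every $T$.*

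**Proof.** By (3), there is $J$ with $\|D(0,J)\|\le1/20$ on $H$. By continuity and compactness, the points of $h(x)$ are uniformly separated. Take
$$B=\{(x,y):\operatorname{dist}(y,h(x))\le\rho\}$$
with $\rho$ small, and then a fine cover. Below, $o(1)$ tends to zero with the mesh of the cover, uniformly over signals.

The map $G(x_n,\cdot)$ sends $h(x_n)$ bijectively onto $h(Fx_n)$, which is within $o(1)$ of $h(x_{n+1})$. So each signal carries $M$ separated sequences $\bar y^i_n\in h(x_n)$ which solve the response equation up to $o(1)$. For small $\rho$, every response in $B$ stays within $\rho$ of a single one of them.

Over $J$ steps, $(x_n,\bar y^i_n)$ is within $o(1)$ of an orbit in $H$. Hence the $J$-step map contracts the $\rho$-ball about $\bar y^i_n$ by $1/10$, and sends its center within $o(1)$ of $\bar y^i_{n+J}$. Exactly one response therefore stays within $\rho$ of $\bar y^i$ for all times, and it stays within $o(1)$.

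For a periodic signal, the shift by one period permutes these $M$ responses, so they are periodic. Their $J$-step Jacobians have norm at most $1/10$. This norm stays below $1$ under uniformly small perturbations of the factors, which gives a common margin. Their depth is bounded below because $H\subset\operatorname{int}B$. $\Box$

The regularity of $h$ follows by the argument known for single-valued functions [10,11], which we include for completeness.

**Theorem 3** (Hölder and Lipschitz properties). *Let $G$ be locally Lipschitz, and let $F^{-1}$ have Lipschitz constant $\gamma_->1$. For a stable $M$-valued graph, $h$ is Hölder continuous with every exponent $\alpha\le1$ such that $\alpha\log\gamma_-<\kappa$.*

**Proof.** For close $x,x'$, pair each point of $h(x)$ with the nearest point of $h(x')$. Since $\phi|_H$ is a homeomorphism, $\phi^{-J}$ preserves this pairing for fixed $J$ and sufficiently close points. Let $\omega(t)$ be the largest distance between paired points with $\operatorname{dist}(x,x')\le t$. By (3), for small $t$,
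$$\omega(t)\le Ae^{-\kappa J}\omega(\gamma_-^Jt)+C_Jt.$$
Choose $J$ with $Ae^{-\kappa J}\gamma_-^{\alpha J}<1$. Dividing by $t^\alpha$ and iterating shows that $\omega(t)/t^\alpha$ is bounded. $\Box$

For differentiable $G$, the setting of Theorems 3B and 4B of [5] is a special case of Theorem 1. There, $p$ balls are permuted and contracted by a factor $k<1$. Thus C(T) holds with $\mathcal U=\{X\}$, $M=p$ and $\varepsilon=1-k$.

**Example 1.** The function $h$ need not split into continuous branches, as it does in [5]. On the torus let $F(x_1,x_2)=(3x_1+2x_2,\,x_1+x_2)$, and for $y\in\mathbb C$ let
$$G(x,y)=\tfrac12e^{2\pi i(x_1+x_2)}\,y\,(3-e^{-2\pi ix_1}y^2).$$
The set $y^2=e^{2\pi ix_1}$ is invariant, and $D_yG$ vanishes on it. It is a stable two-valued graph whose values are exchanged along a loop in $x_1$.

**Example 2.** For $d\ge2$, the margin in Theorem 1 cannot be replaced by a uniform bound on the exponents. Let the drive be the full shift on $\{0,1\}$, covered by the two cylinders of the current symbol. Let $B=X\times[-1/2,2]^2$, and let the two symbols act near $B$ by
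$$(y,v)\mapsto\Big(\frac y{32}+\frac v2,\ \frac v2\Big),\qquad (y,v)\mapsto\Big(\frac{2y}{1+y},\ \frac{v+1}2\Big).$$

A periodic signal determines the periodic sequence $v_n\in[0,1]$. The period map for $y$ is then a Möbius map of $[0,1]$ into itself. It has a fixed point there, and it has at most one attracting periodic point.

Along the corresponding response, $y\ge2^{-n-1}$ after a maximal run of $n$ zeros. The following $m$ ones have derivative
$$2^m\big(1+(2^m-1)y\big)^{-2}\le2^{-m}y^{-2}.$$
The whole word thus contributes at most $32^{-n}4^{n+1}2^{-m}\le2^{-n-m}$. The constant signals have the stable responses $(0,0)$ and $(1,1)$. Since the Jacobians are triangular, every periodic signal has exactly one stable response in $B$. Its exponents are at most $-\log2$, and its depth is at least $1/2$.

However, over the point with an all-zero past and an all-one future, any invariant graph in $B$ has $y_n\equiv0$. There $\partial y_n/\partial y_0=2^n$, so (3) fails.

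### C. Criterion in terms of UPOs

Now let $X$ be a transitive locally maximal hyperbolic set of a $C^2$ diffeomorphism. Assume that $\phi$ extends to a $C^2$ embedding, of the form (1), of a neighborhood of $B$. Assume also that $\phi(B)$ lies in the interior of $B$ relative to $X\times\mathbb R^d$.

**Theorem 4** (UPO criterion). *Suppose that $d=1$, or that $D_yG$ contracts two-dimensional areas on $B$. The following are equivalent.*

(a) *Every periodic orbit of the drive has exactly $M$ periodic responses in $B$, and all these responses have a common margin.*

(b) *The closure of the periodic orbits in $B$ is a stable $M$-valued graph.*

*If these conditions hold and the maximal attractor $\bigcap_{n\ge0}\phi^n(B)$ is chain transitive, it equals this graph.*

For $d=1$, the margin condition says that the conditional exponents of the UPOs are negative and bounded away from zero. For $d=2$, the area condition is ordinary dissipation. The system of Section II satisfies (a) and all the other hypotheses, so the area condition cannot be dropped.

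**Proof.** Assume (b). Over a periodic point $p$, the period map permutes $h(p)$, and all periodic responses in $B$ lie in the graph. The common margin follows as in Theorem 2. This proves (a).

Assume (a). We use three known facts.

1. If an ergodic measure of a $C^2$ diffeomorphism has compact support and no zero exponent, then every neighborhood of its support contains a hyperbolic periodic orbit with the same number of unstable directions (Katok's closing lemma [21]).
2. Suppose a continuous invertible matrix cocycle over a compact system has nonpositive top exponent for every ergodic measure. Then for each $\zeta>0$ its $n$-step norms are at most $e^{\zeta n}$, uniformly, for all large $n$ [6].
3. There is $\beta>0$ with the following property. For every $\sigma'>0$ and every sufficiently fine cover, a periodic signal made of orbit segments is traced by a periodic orbit in $X$ of the same period. The error at the $j$th point of a segment of length $n$ is at most $\sigma'e^{-\beta\min(j,n-j)}$ [22, Theorem 6.4.15 and Proposition 6.4.16].

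*Step 1: no positive conditional exponents.* Suppose an ergodic measure in $B$ has a positive conditional exponent. By area contraction, its other conditional exponents are negative. Its remaining exponents are those of the drive, so none is zero.

Fact 1 gives a nearby periodic orbit with an unstable conditional direction. It lies over $X$ by local maximality. It lies in $B$ because the support of the measure is contained in $\phi(B)$. This contradicts (a). Hence Fact 2 applies to $D_yG$ on $B$.

*Step 2: longer blocks.* Let $N,\ell,b$ be as in Lemma 1. Choose $\tau\in(0,1)$ and $\zeta>0$ with
$$\tau b\le\beta N/3,\qquad \zeta N\le\min(2\tau,\beta N/3).$$
Take $N'=mN$ so large that $\tau m\ge2$, $\beta N'>3$, and $\|D(0,N')\|\le e^{\zeta N'}$ on $B$. On blocks of length $N'$ define
$$\ell'=\tau(\ell_0+\dots+\ell_{m-1})+\zeta N'.$$

For a block of a true orbit in $B$, the number $\log\|D(0,N')\|$ is bounded both by $\sum\ell_i$ and by $\zeta N'$. It is therefore bounded by $\ell'$. By Lemma 1, the mean of $\ell'$ on every periodic orbit in $B$ is at most $-2\tau m\le-4$. Also $|\ell'|\le b':=2\beta N'/3$. With $\Theta=e^{-\beta N'}$, we obtain
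$$\lambda:=e^{b'+1}\Theta<1.$$
We now use $N',\ell',b'$ in place of $N,\ell,b$. We take for $r_0$ the distance from $\phi(B)$ to the complement of $B$, and choose $r$ accordingly.

*Step 3: Lemma 2 with true orbits.* Given a cycle of strings of true orbits, replace its signal by the periodic orbit of Fact 3, with $\sigma'\le r$. Let $L$ be a Lipschitz constant of the block map with respect to its inputs. Along a string of $n$ blocks, while $e_j\le r$,
$$e_{j+1}\le e^{\ell'_j+1}e_j+L\sigma'(\Theta^j+\Theta^{n-1-j}).$$

The error made in block $j$ is carried to index $i\le n$ with the factor $\exp\big(S(j+1,i)+i-j-1\big)$. By (4), this factor is at most $e^{b'(j+1)}$. It is also at most $e^{(b'+1)(n-1-j)}$. Use the first bound with $\Theta^j$ and the second with $\Theta^{n-1-j}$. Summing gives
$$e_i\le e^{-i}e_0+\frac{2L\sigma'e^{b'}}{1-\lambda}.$$
Choose $\sigma'$ so that the last term is at most $r/10$. Since $1/e+1/10+1/2<1$, the proof of Lemma 2 now gives a stable response to a true periodic orbit, with the same estimate of the mean.

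*Step 4: the graph.* The proof of Lemma 3 applies unchanged. It gives (6), for some $J$, on all periodic orbits in $B$. Choose $a,u,\sigma$ as before. Then take a new cover for which the tracing error in Fact 3 is at most $\sigma/2$, and use it to define $W$ and $Q$.

In Lemma 4 and in the proof of Theorem 1, replace every periodic signal by its tracing orbit. Any two inputs compared there differ by at most $\sigma$, as $(*)$ permits. So the regular responses form a stable $M$-valued graph $H$.

By (6), $H$ contains all periodic orbits in $B$. By (a), these fill its fibers over the periodic points. Such points are dense in $X$ and $h$ is continuous, so (b) follows.

Finally, by (3), $H$ uniformly attracts a neighborhood of itself. A chain transitive compact invariant set has no proper nonempty attractor, which proves the last assertion. $\Box$

## IV. Conclusions

Stable multi-valued synchronization is equivalent to a property of periodic driving: the number of stable responses is constant, and they share a stability margin. The margin forces uniform contraction of the periodic responses. The constant count then forces them to fit together into a continuous graph. For hyperbolic drives with scalar or area-contracting responses, the UPOs alone suffice, which gives a rigorous form of the diagnostic used in [4,5]. The examples show that neither the margin nor the area condition can be omitted.

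The bound (7) is very large, and it does not justify stopping at the short periods accessible in simulations. Theorem 4 uses all periods. Our results concern exponential stability and differentiable responses, so they do not cover the slower convergence allowed in Theorems 1B and 2B of [5].

## References

[1] V. S. Afraimovich, N. N. Verichev and M. I. Rabinovich, Radiophys. Quantum Electron. **29**, 795 (1986).

[2] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[3] L. Kocarev and U. Parlitz, Phys. Rev. Lett. **76**, 1816 (1996).

[4] U. Parlitz, L. Junge and L. Kocarev, Phys. Rev. Lett. **79**, 3158 (1997).

[5] N. F. Rulkov, V. S. Afraimovich, C. T. Lewis, J.-R. Chazottes and A. Cordonet, Phys. Rev. E **64**, 016217 (2001).

[6] R. Sturman and J. Stark, Nonlinearity **13**, 113 (2000).

[7] T. Jäger and G. Keller, *Random minimality and continuity of invariant graphs in random dynamical systems*, arXiv:1211.5885.

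[8] K. Gelfert and D. Oliveira, *Invariant multi-graphs in step skew-products*, arXiv:1807.08837.

[9] D. Ruelle and A. Wilkinson, Commun. Math. Phys. **219**, 481 (2001).

[10] B. R. Hunt, E. Ott and J. A. Yorke, Phys. Rev. E **55**, 4029 (1997).

[11] J. Stark, Ergodic Theory Dynam. Systems **19**, 155 (1999).

[12] L. Grigoryeva, A. Hart and J.-P. Ortega, Phys. Rev. E **103**, 062204 (2021).

[13] A. Ceni, P. Ashwin, L. Livi and C. Postlethwaite, *The echo index and multistability in input-driven recurrent neural networks*, arXiv:2001.07694.

[14] B. Kalinin, Ann. of Math. **173**, 1025 (2011).

[15] R. Velozo, *Characterization of uniform hyperbolicity for fiber-bunched cocycles*, arXiv:1807.11335.

[16] L. Backes, *From a gap in the Lyapunov spectrum to dominated splittings*, arXiv:2609.28384.

[17] C. Bonatti, S. Gan and D. Yang, Discrete Contin. Dyn. Syst. **25**, 1143 (2009).

[18] W. Wu and B. Li, *On the F-expanding of homoclinic class*, arXiv:1710.08487.

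[19] R. Mañé, Ann. of Math. **116**, 503 (1982).

[20] V. A. Pliss, Differ. Uravn. **8**, 268 (1972).

[21] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[22] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).
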